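\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,mathrsfs,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathscr O}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\on}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbf\Sigma}
\newcommand{\bP}{\mathbf\Pi}
\DeclareMathOperator{\Exh}{Exh}

\title{Ideals with Borel clones and ideals with precomplete clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldstern, Pinsker and Shelah proved that the operations on $\NN$ which preserve the sets of density zero form a Borel coatom of the clone lattice. We determine the exact Borel class of the corresponding clone for every analytic P-ideal. Borel ideals in general behave differently: the sets of Banach density zero give a complete coanalytic coatom, and so does an $F_\sigma$ ideal. We decide precompleteness for all $F_\sigma$ P-ideals and all density ideals, and prove that for arbitrary analytic P-ideals it admits no Borel criterion. We also find ideal clones without an upper cover, which solves a problem of Cz\'edli and Heindorf.
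\end{abstract}

\maketitle

\section{Two questions about ideal clones on $\NN$}

\subsection{The descriptive complexity of ideal clones}

Write $\OO^{(k)}$ for the set of functions $\NN^k\to\NN$, with the topology of pointwise convergence. The topological sum $\OO$ of the spaces $\OO^{(k)}$, $k\ge1$, is Polish. A \emph{clone} is a subset of $\OO$ that contains the projections and is closed under composition. For descriptive set theory we follow~\cite{Kechris}. In particular, hardness and completeness refer to continuous reductions from zero-dimensional Polish spaces.

By an \emph{ideal} we mean an ideal of subsets of $\NN$, or of another countably infinite set, which contains all finite sets and some infinite set, but not the whole set. Each ideal $I$ gives a clone
$$\C_I:=\bigcup_{k\ge1}\{f\in\OO^{(k)}: f[A^k]\in I\text{ for all }A\in I\}.$$
If $I$ is Borel, then $\C_I$ is coanalytic. For the ideal $\Z$ of sets of density zero, $\C_\Z$ had been conjectured to be complete coanalytic. Goldstern, Pinsker and Shelah~\cite{GPS} refuted this by proving that it is Borel; their argument gives the upper bound $\bP^0_3$. Related sets of ideal-preserving injections are studied in~\cite{BGS}.

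Our first question is which ideals share this behaviour. Recall that $I$ is a \emph{P-ideal} if for any $A_0,A_1,\ldots\in I$ there is $A\in I$ with all $A_n\setminus A$ finite. It is \emph{tall} if every infinite set has an infinite subset in $I$. We will prove that
\begin{itemize}
\item the clone of an analytic P-ideal is $\bS^0_2$-complete if the ideal is tall and $F_\sigma$, and $\bP^0_3$-complete otherwise, for instance for $\Z$;
\item some $F_\sigma$ ideals have complete coanalytic clones;
\item the conjecture refuted in~\cite{GPS} becomes true when density is replaced by Banach density.
\end{itemize}

\subsection{Ideal clones which are coatoms}

A clone is \emph{precomplete} if it is a coatom of the lattice of all clones. Cz\'edli and Heindorf~\cite{CH} gave a test for the precompleteness of $\C_I$ which quantifies over sets and operations. For ideals that are not tall, Beiglb\"ock, Goldstern, Heindorf and Pinsker~\cite{BGHP} replaced it by a condition on $I$ alone (Fact~\ref{fact:test} below). They left the tall case open, and the instance $\Z$ was settled in~\cite{GPS}: $\C_\Z$ is precomplete.

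Our second question is how far this theorem extends. We answer it for $F_\sigma$ P-ideals, which include the summable ideals, and for density ideals in the sense of Farah~\cite{Farah}. We then show that no Borel condition answers it for all analytic P-ideals.

The clone of a tall $F_\sigma$ P-ideal turns out to have no upper cover in the clone lattice. The third problem of~\cite{CH} asks whether every ideal clone is covered by an ideal clone, so its answer is negative. The problem is recorded as open in~\cite{GP}, and we know of no later solution.

\subsection{Summary and organization of the paper}

Section~\ref{s:borel} computes the complexity of $\C_I$ for analytic P-ideals, Section~\ref{s:pre} treats precompleteness, and Section~\ref{s:non} contains the non-Borel examples. Section~\ref{s:closed} returns to the other topic of~\cite{GPS}, where a closed algebra with a non-Borel clone was constructed. We characterize the clones of closed algebras among those containing the switching function, and show that such an example is never precomplete.

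We do not obtain a description of all Borel ideals with a Borel clone, or of all analytic P-ideals with a precomplete clone. Theorems~\ref{t:hard} and~\ref{t:tree} show that neither description can be Borel, but we leave the exact projective complexity of the two properties open.

\section{The clone of an analytic P-ideal}\label{s:borel}

\begin{thm}\label{t:borel}
Let $I$ be an analytic P-ideal. If $I$ is tall and $F_\sigma$, then $\C_I$ is $\bS^0_2$-complete. In all other cases $\C_I$ is $\bP^0_3$-complete.
\end{thm}

Write $A_{\ge m}:=A\cap[m,\infty)$. A \emph{submeasure} is a monotone subadditive function $\varphi:\mathcal P(\NN)\to[0,\infty]$ with $\varphi(\emptyset)=0$ which is finite on finite sets. We always require lower semicontinuity: $\varphi(A)$ is the supremum of the values of $\varphi$ on the finite subsets of $A$. Put
$$\|A\|:=\lim_{m\to\infty}\varphi(A_{\ge m}),\qquad \Exh(\varphi):=\{A:\|A\|=0\}.$$
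By Solecki's theorem~\cite{Solecki}, the analytic P-ideals are exactly the ideals of the form $\Exh(\varphi)$. Fix $I=\Exh(\varphi)$. We will often use the following immediate observations.
\begin{itemize}
\item The function $\|\cdot\|$ is subadditive.
\item If the sets $F_i$ are finite and $\sum_i\varphi(F_i)<\infty$, then $\bigcup_iF_i\in I$.
\item $I$ is tall iff $\varphi(\{x\})\to0$ as $x\to\infty$.
\end{itemize}

As in~\cite{GPS}, the upper bounds come from assembling a counterexample out of finite pieces. The difficulty lies in tuples having both small and large entries. We handle these by a pigeonhole argument, which takes the place of the shadows of~\cite{GPS}.

\begin{defn}
Let $u\ge0$ and $j,m\ge1$. A function $f\in\OO^{(k)}$ is \emph{$(u,j,m)$-tame} if
$$\varphi\bigl(f[([0,u)\cup F)^k]_{\ge m}\bigr)\le 1/j$$
for all finite $F\subseteq[m,\infty)$ with $\varphi(F)\le1/m$.
\end{defn}

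This is a closed condition on $f$. By lower semicontinuity, it implies that
\begin{equation}\label{e:tame}
\bigl\|f[([0,u)\cup B)^k]\bigr\|\le1/j\quad\text{for all }B\subseteq[m,\infty)\text{ with }\varphi(B)\le1/m.
\end{equation}
If $0=u_0\le\dots\le u_{k+1}$, then every $k$-tuple avoids one of the $k+1$ intervals $[u_i,u_{i+1})$. Hence, for every set $A$,
\begin{equation}\label{e:pigeon}
A^k\subseteq\bigcup_{i=0}^k\bigl([0,u_i)\cup A_{\ge u_{i+1}}\bigr)^k.
\end{equation}

\begin{lem}\label{l:tame}
A function $f\in\OO^{(k)}$ belongs to $\C_I$ iff for all $u,j$ there is $m$ such that $f$ is $(u,j,m)$-tame. In particular, $\C_I$ is $\bP^0_3$.
\end{lem}

\begin{proof}
Suppose that for some $u,j$ no $m$ works, and let $F_l$ witness the failure for $m=2^l$. Then $A:=[0,u)\cup\bigcup_lF_l$ lies in $I$, whereas $\|f[A^k]\|\ge1/j$.

Conversely, assume the condition, and fix $A\in I$ and $j\ge1$. Start with $u_0:=0$. Given $u_i$, choose $m_i$ such that $f$ is $(u_i,j,m_i)$-tame, and then $u_{i+1}\ge\max(u_i,m_i)$ with $\varphi(A_{\ge u_{i+1}})\le1/m_i$. By \eqref{e:tame} and \eqref{e:pigeon}, $\|f[A^k]\|\le(k+1)/j$. Since $j$ was arbitrary, $f[A^k]\in I$.
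\end{proof}

The finite subsets of $\NN$ form a $\bS^0_2$-complete set, and the sequences of finite subsets form a $\bP^0_3$-complete set~\cite[\S23.A]{Kechris}. The next lemma is a form of a dichotomy from~\cite{Solecki}; we give the short argument.

\begin{lem}\label{l:gap}
$I$ is $\bS^0_2$-hard. If $I$ is $F_\sigma$, then there is $j\ge1$ such that $\|A\|\le1/j$ implies $A\in I$. Otherwise $I$ is $\bP^0_3$-hard.
\end{lem}

\begin{proof}
Choose $\eps>0$ and finite sets $B_i\subseteq[i,\infty)$ with $\varphi(B_i)>\eps$. The continuous map $X\mapsto\bigcup_{i\in X}B_i$ proves the first claim.

If $j$ as stated exists, then $I=\{A:\exists m\ \varphi(A_{\ge m})\le1/j\}$ is $F_\sigma$. If not, there are sets $A_n\notin I$ with $\varphi(A_n)<2^{-n}$. Choose finite $B_{n,i}\subseteq(A_n)_{\ge n+i}$ with $\varphi(B_{n,i})>\|A_n\|/2$. The map $(X_n)_n\mapsto\bigcup_n\bigcup_{i\in X_n}B_{n,i}$ is continuous, and its value lies in $I$ iff all $X_n$ are finite. Thus $I$ is $\bP^0_3$-hard, and hence not $F_\sigma$.
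\end{proof}

\begin{lem}\label{l:fsigma}
If $I$ is tall and $F_\sigma$, then $\C_I$ is $\bS^0_2$.
\end{lem}

\begin{proof}
Take $j$ from Lemma~\ref{l:gap}. We claim that $f\in\OO^{(k)}$ lies in $\C_I$ iff there are $0=u_0\le\dots\le u_{k+1}$ and $m_0,\dots,m_k$ such that for all $i\le k$:
\begin{itemize}
\item $f$ is $(u_i,j,m_i)$-tame;
\item $u_{i+1}\ge m_i$, and $\varphi(\{x\})\le 1/(km_i)$ for all $x\ge u_{i+1}$.
\end{itemize}
This condition is $\bS^0_2$. It is necessary by Lemma~\ref{l:tame} and tallness.

Assume that it holds, and let $A\in I$. The set $A_{\ge u_{i+1}}$ splits into finitely many pieces of submeasure at most $1/(km_i)$, namely a tail and some singletons. So $([0,u_i)\cup A_{\ge u_{i+1}})^k$ is covered by finitely many sets $([0,u_i)\cup B)^k$, where $B$ is a union of at most $k$ pieces. By \eqref{e:tame} and the choice of $j$, the image of each of these lies in $I$. Now \eqref{e:pigeon} gives $f[A^k]\in I$.
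\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:borel}]
Only the lower bounds remain. Fix an infinite set $\{a_0<a_1<\cdots\}\in I$. For $X\subseteq\NN$, let $f_X$ send $a_n$ to $n$ when $n\in X$, and all other numbers to $0$. Then $f_X\in\C_I$ iff $X\in I$. By Lemma~\ref{l:gap}, $\C_I$ is $\bS^0_2$-hard, and it is $\bP^0_3$-hard unless $I$ is $F_\sigma$.

Finally, suppose that $I$ is not tall, and let $\{b_0<b_1<\cdots\}$ have no infinite subset in $I$. Given $(X_n)_n$, put $f(b_n,a_i):=|X_n\cap[0,i)|$, and let $f$ vanish on all other pairs. If all $X_n$ are finite, then $f[A^2]$ is finite for every $A\in I$. If $X_n$ is infinite, then $f$ maps $\{b_n\}\times\{a_0,a_1,\dots\}$ onto $\NN$. So $\C_I$ is $\bP^0_3$-hard in this case as well.
\end{proof}

\section{Precompleteness for analytic P-ideals}\label{s:pre}

We first recall what is known for arbitrary ideals, in a form convenient for us.

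\begin{defn}
Given an ideal $I$, we say that an infinite set $A$ \emph{reaches} a set $B$ if there are $k\ge1$ and $r:B\to A^k$ such that $r^{-1}[S^k]\in I$ for all $S\in I$.
\end{defn}

Equivalently, $B\subseteq f[A^k]$ for some $k$ and some $k$-ary $f\in\C_I$. Indeed, given $f$, take for $r$ a right inverse of $f$ on $B$. Given $r$, make it injective by adding a coordinate, and let $f$ be $r^{-1}$ on the range of $r$ and $0$ elsewhere.

Call $I$ \emph{nowhere tall} if every $A\notin I$ has an infinite subset whose intersection with each member of $I$ is finite. Part (a) of the following is from~\cite{CH}, and parts (b) and (c) are from~\cite[Section~2]{BGHP}.

\begin{fact}\label{fact:test}
Let $I$ be an ideal.
\begin{enumerate}
\item[(a)] $\C_I$ is precomplete iff every $A\notin I$ reaches $\NN$.
\item[(b)] If an infinite set $A$ does not reach $\NN$, then the sets reached by $A$ form an ideal $J\supseteq I\cup\{A\}$ with $\C_I\subseteq\C_J$.
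\item[(c)] If $I$ is not tall, then $\C_I$ is precomplete iff $I$ is nowhere tall.
\end{enumerate}
\end{fact}

\subsection{$F_\sigma$ P-ideals and density ideals}

Let $\nu=(\nu_n)_n$ be a sequence of finite measures on $\NN$ with pairwise disjoint finite supports. The associated \emph{density ideal} is
$$I_\nu:=\{A:\nu_n(A)\to0\}=\Exh(\sup\nolimits_n\nu_n).$$
For example, $\Z=I_\zeta$, where $\zeta_n$ is the uniform probability measure on $[2^n,2^{n+1})$. By Fact~\ref{fact:test}(c), it suffices to consider tall ideals.

\begin{thm}\label{t:pre}
\begin{enumerate}
\item[(a)] The clone of a tall $F_\sigma$ P-ideal has no upper cover in the clone lattice. In particular, it is not precomplete.
\item[(b)] The clone of a tall density ideal $I_\nu$ is precomplete iff $\sup_n\nu_n(\NN)<\infty$.
\end{enumerate}
\end{thm}

Part (a) applies to the ideal of sets $A$ with $\sum_{n\in A}\frac1{n+1}<\infty$. By part (b), the sets of logarithmic density zero give a coatom, while the sets with $|A\cap[0,n)|=o(\sqrt n)$ do not.

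The negative assertions follow from one lemma. It says that a sufficiently sparse set can only reach sets which are totally bounded, in the sense of~\cite{HH}.

\begin{lem}\label{l:sparse}
Let $I=\Exh(\varphi)$ be tall and $\eps>0$. Suppose that $B$ is not a union of finitely many sets $C$ with $\|C\|\le\eps$. Then every $A\notin I$ has a subset $A'\notin I$ which does not reach $B$.
\end{lem}

\begin{proof}
For all $n,i$ there is a finite $W\subseteq B_{\ge i}$ such that every $n$-colouring of $W$ has a class of submeasure greater than $\eps$. Otherwise K\"onig's lemma and lower semicontinuity would split $B_{\ge i}$ into $n$ sets of submeasure at most $\eps$.

Fix $0<\alpha<\|A\|$. Using tallness, choose finite sets $F_1,W_1,F_2,W_2,\dots$ in this order, such that
\begin{itemize}
\item $F_i\subseteq A_{\ge i}$ and $\varphi(F_i)>\alpha$;
\item $\varphi(\{x\})\le 2^{-l}/(l|W_l|)$ for all $x\in F_i$ and $l<i$;
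\item $W_i\subseteq B_{\ge i}$ is as above for $n=(|F_1\cup\dots\cup F_i|+1)^i$.
\end{itemize}
Then $A':=\bigcup_iF_i\notin I$.

Let $r:B\to(A')^k$ be any map. For $i\ge k$, colour $x\in W_i$ by the tuple obtained from $r(x)$ on replacing each entry outside $F_1\cup\dots\cup F_i$ by $*$. Let $V_i$ be a colour class with $\varphi(V_i)>\eps$. Let $P_i$ be the set of numerical entries of its colour, and $Q_i$ the set of all other entries of the tuples in $r[V_i]$. The at most $k|W_i|$ elements of $Q_i$ lie in $\bigcup_{l>i}F_l$, so $\varphi(Q_i)\le2^{-i}$.

Pass to an infinite set $L$ of indices along which each entry of the colour of $V_i$ is constant or tends to infinity. By tallness we can thin out $L$ so that $\bigcup_{i\in L}P_i\in I$. Then $S:=\bigcup_{i\in L}(P_i\cup Q_i)$ is in $I$, but $r^{-1}[S^k]\supseteq\bigcup_{i\in L}V_i$ is not.
\end{proof}

The positive assertion uses a variant of the nonpathological case of Hru\v s\'ak's measure dichotomy~\cite{Hrusak}. For $I=I_\nu=\Z$ it is the known fact that $\Z$ is Kat\v etov uniform (see~\cite[Section~2]{Kwela}). A submeasure is \emph{nonpathological} if it is a pointwise supremum of measures.

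\begin{lem}\label{l:transfer}
Let $I=\Exh(\varphi)$ with $\varphi$ nonpathological, and let $A\notin I$. Let $I_\nu$ be a tall density ideal with $c:=\sup_n\nu_n(\NN)<\infty$. Then there is $q:\NN\to A$ such that $q^{-1}[S]\in I_\nu$ for all $S\in I$.
\end{lem}

\begin{proof}
Fix $0<\alpha<\|A\|$. For each $i$ choose a finite $F_i\subseteq A_{\ge i}$ and a measure $\mu_i\le\varphi$ with $\mu_i(F_i)>\alpha$, such that all points of $F_i$ have positive mass. By tallness, the largest point mass of $\nu_n$ tends to $0$. So there are $i(n)\to\infty$ such that, for large $n$, it is at most $\mu_{i(n)}(\{a\})$ for every $a\in F_{i(n)}$.

For such $n$, go through the elements $a\in F_{i(n)}$ in turn. Send points of the support of $\nu_n$ to $a$ until their mass is at least $\frac c\alpha\mu_{i(n)}(\{a\})$, or until no points remain. This exhausts the support, and $a$ receives mass at most $(\frac c\alpha+1)\mu_{i(n)}(\{a\})$. Define $q$ arbitrarily elsewhere. For $S\in I$ and large $n$ we get
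$$\nu_n(q^{-1}[S])\le\Bigl(\frac c\alpha+1\Bigr)\varphi(S_{\ge i(n)})\longrightarrow0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pre}]
(a) Let $I$ be the ideal, and let $\D\supsetneq\C_I$ be a clone. Pick $g\in\D$ and $Z\in I$ with $A:=g[Z^k]\notin I$. By Lemma~\ref{l:gap}, we may apply Lemma~\ref{l:sparse} with $B=A$. We obtain $A'\subseteq A$ which is not in $I$ and does not reach $A$. Let $J$ be the ideal of sets reached by $A'$, as in Fact~\ref{fact:test}(b). Since $Z\in J$ and $A\notin J$, we have $g\notin\C_J$.

Let $\chi\in\C_I$ be the identity on $A'$ and $0$ elsewhere. Then $\chi\circ g\in\D$. This function lies in $\C_J$, since its range is in $J$. It does not lie in $\C_I$, since its image of $Z^k$ contains $A'$. Therefore $\C_I\subsetneq\D\cap\C_J\subsetneq\D$.

(b) If the masses are bounded, then every $A\notin I_\nu$ reaches $\NN$, by Lemma~\ref{l:transfer}. If they are unbounded, then Lemma~\ref{l:sparse} applies to $B=\NN$ and $\eps=1$, because $\|C\|=\limsup_n\nu_n(C)$. In both cases we conclude by Fact~\ref{fact:test}(a).
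\end{proof}

\subsection{The absence of a Borel criterion}

Give the set of submeasures the topology of pointwise convergence on finite sets. The ill-founded trees on $\NN$ form a complete analytic set~\cite[\S27.A]{Kechris}. Hence the next theorem shows that the precompleteness of $\C_{\Exh(\varphi)}$ is not a Borel, or even a coanalytic, property of $\varphi$.

\begin{thm}\label{t:hard}
There is a continuous map $T\mapsto\varphi_T$ from trees on $\NN$ to nonpathological submeasures such that the clone of $I_T:=\Exh(\varphi_T)$ is precomplete iff $T$ has an infinite branch.
\end{thm}

The base set will consist of a copy of $\NN$ carrying $\Z$, together with finite product spaces whose coordinates are indexed by nodes. Projecting to coordinates along a branch will show that $\NN$ reaches everything. Conversely, a second moment argument will extract a branch from any map showing this.

Fix a bijection $b:\NN^{<\omega}\to\{2,3,\dots\}$ which increases along extensions. For $n\ge2$ put
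$$D_n:=\{s:b(s)\le n\},\qquad X_n:=[2^n,2^{n+1})^{D_n},$$
and let $\lambda$ denote the uniform probability measure on $X_n$. For $s\in D_n$, an \emph{$s$-fibre} is a subset of $X_n$ obtained by fixing the values of all coordinates $t\supseteq s$. If $s,s'$ are incomparable, then any union of $s$-fibres is independent of any union of $s'$-fibres.

\begin{defn}
Let $T$ be a tree and $j\ge1$. A function $h:X_n\to[0,\infty)$ is \emph{$j$-admissible} if $\int h\,d\lambda\le1$ and, for every $s\in T\cap D_n$ of length $j$, the average of $h$ over each $s$-fibre is at most $b(s)$. For any set $E$ let
$$\varphi_{n,j}(E):=\sup\Bigl\{\int_{E\cap X_n}h\,d\lambda: h\text{ is $j$-admissible}\Bigr\}.$$
\end{defn}

Put $d:=\sup_n\zeta_n$. On the disjoint union $X$ of $\NN$ and all the $X_n$, define
$$\varphi_T(E):=\max\Bigl(d(E\cap\NN),\ \sup_{n,j}\tfrac1j\varphi_{n,j}(E)\Bigr).$$
This submeasure is nonpathological, and its value on a finite set depends on only finitely much of $T$. We have $E\in I_T$ iff $E\cap\NN\in\Z$ and $\lim_n\varphi_{n,j}(E)=0$ for every $j$.

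\begin{lem}\label{l:branch}
If $T$ has an infinite branch, then $\C_{I_T}$ is precomplete.
\end{lem}

\begin{proof}
Let $y$ be a branch, and let $t_n$ be its longest initial segment in $D_n$. Define $\pi:X\to\NN$ to be the identity on $\NN$, and $\pi(x):=x(t_n)$ for $x\in X_n$. If $S\subseteq\NN$ and $j\le|t_n|$, then $\pi^{-1}[S]\cap X_n$ is a union of $(y\on j)$-fibres. Hence
$$\varphi_{n,j}(\pi^{-1}[S])\le b(y\on j)\,\zeta_n(S).$$
Since $|t_n|\to\infty$, it follows that $\pi^{-1}[S]\in I_T$ for all $S\in\Z$. Given $A\notin I_T$, take $q$ from Lemma~\ref{l:transfer} for $\nu=\zeta$. Then $q\circ\pi$ shows that $A$ reaches $X$.
\end{proof}

\begin{lem}\label{l:extract}
If $\NN$ reaches $X$ with respect to $I_T$, then $T$ has an infinite branch.
\end{lem}

\begin{proof}
Let $r:X\to\NN^k$ satisfy $r^{-1}[S^k]\in I_T$ for all $S\in\Z$. Write $R(x)$ for the set of entries of $r(x)$.

\emph{Step 1: setting aside the frequent values.}
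Along a subsequence of the $n$, the numbers $\lambda\{x\in X_n:c\in R(x)\}$ converge for every $c\in\NN$, say to $a_c$. Since $\sum_ca_c\le k$, there is $u$ with $\sum_{c\ge u}a_c<1/2$. So we can choose $n_1<n_2<\cdots$ such that
$$Y_i:=\{x\in X_{n_i}:R(x)\cap[u,4^i)=\emptyset\}$$
has measure at least $1/2$. Let $H_i$ be the set of $c\ge4^i$ with $\lambda\{x\in X_{n_i}:c\in R(x)\}\ge2^{-i}$. Then $|H_i|\le k2^i$, so $d(H_i)\le k2^{-i}$. Hence $H:=[0,u)\cup\bigcup_iH_i$ lies in $\Z$.

For $c\notin H$ put $E_c:=\{x\in Y_i:c\in R(x)\}$, suppressing the dependence on $i$. If $E_c\ne\emptyset$, then $c\ge4^i$ and $\lambda(E_c)<2^{-i}$. Each point lies in at most $k$ of these sets, so
\begin{equation}\label{e:light}
\sum_{c\notin H}\lambda(E_c)^2\le k2^{-i}.
\end{equation}

\emph{Step 2: choosing finitely many nodes of each length.}
Fix $j\ge1$ and let $\eps_j:=2^{-j-4}$. There is $p=p_j\in(0,1/2]$ such that for all large $i$,
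\begin{equation}\label{e:control}
\varphi_{n_i,j}\bigl(r^{-1}[(H\cup S)^k]\bigr)\le\eps_j\quad\text{for all finite $S\subseteq\NN$ with }d(S)\le2p.
\end{equation}
Otherwise we could choose counterexamples $S_l$ for $p=2^{-l}$ at increasing indices $i$. Then $H\cup\bigcup_lS_l\in\Z$ would contradict the choice of $r$.

Let $\Sigma_j$ be the finite set of nodes $s\in T$ of length $j$ with $b(s)<p^{-k}$. Choose $\theta_j>0$ with $|\Sigma_j|k\theta_jp^{-2k}\le\eps_j$, and take $i$ so large that $\Sigma_j\subseteq D_{n_i}$. For $s\in\Sigma_j$ and $c\notin H$, let $P_{s,c}$ be the union of those $s$-fibres in which $E_c$ has relative measure at least $\theta_j$. Then $\lambda(P_{s,c})\le\lambda(E_c)/\theta_j$. Say that $s$ \emph{predicts $c$ at $x$} if $x\in E_c\cap P_{s,c}$. Let $G_j$ be the set of $x\in Y_i$ at which no node of $\Sigma_j$ predicts any number.

\emph{Step 3: $\lambda(G_j)\le3\eps_j$ for all large $i$.}
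Form a random subset $S$ of the finite set $\{c\notin H:E_c\ne\emptyset\}$ by taking each element independently with probability $p$. Chebyshev's inequality, applied in each interval $[2^l,2^{l+1})$ with $l\ge2i$, gives
$$\Pr\bigl(d(S)>2p\bigr)\le\sum_{l\ge2i}\frac1{p2^l}=\frac2{p4^i}.$$
Define $h:X_{n_i}\to[0,p^{-k}]$ by
$$h(x):=\begin{cases}p^{-|R(x)\setminus H|}&\text{if }x\in G_j\text{ and }R(x)\subseteq H\cup S,\\0&\text{otherwise.}\end{cases}$$
For $x\in G_j$ the expected value of $h(x)$ is $1$. So the expected value of $\int h\,d\lambda$ is $\lambda(G_j)$.

Let $Q$ be an $s$-fibre with $s\in\Sigma_j$. The variables $h(x)$ and $h(x')$ are independent unless $x,x'\in G_j$ lie in a common set $E_c$, and their covariance is always at most $p^{-k}$. For a given $x\in G_j\cap Q$, the proportion of such $x'$ in $Q$ is at most $k\theta_j$, by the definition of $G_j$. Thus the average of $h$ over $Q$ has expected value at most $1$ and variance at most $k\theta_jp^{-k}$. It therefore exceeds $2$ with probability at most $k\theta_jp^{-k}$.

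Obtain $h'$ from $h$ by changing it to $0$ on all $s$-fibres, $s\in\Sigma_j$, on which its average exceeds $2$. The expected value of $\int(h-h')\,d\lambda$ is at most $|\Sigma_j|k\theta_jp^{-2k}\le\eps_j$. The averages of $h'$ over $s$-fibres are at most $2\le b(s)$ for $s\in\Sigma_j$. For the other nodes $s\in T\cap D_{n_i}$ of length $j$, they are at most $p^{-k}\le b(s)$. Hence $h'/\max(1,\int h'\,d\lambda)$ is $j$-admissible, and it vanishes outside $r^{-1}[(H\cup S)^k]$. By \eqref{e:control}, $\int h'\,d\lambda\le\eps_j$ whenever $d(S)\le2p$. Taking expected values, we get
$$\lambda(G_j)\le2\eps_j+p^{-k}\cdot\frac{2}{p4^i},$$
which proves the claim.

\emph{Step 4: finding the branch.}
If $s\in\Sigma_j$ and $s'\in\Sigma_{j'}$ are incomparable, then independence and \eqref{e:light} yield
$$\lambda\Bigl(\bigcup_c(P_{s,c}\cap P_{s',c})\Bigr)\le\frac{k2^{-i}}{\theta_j\theta_{j'}},$$
which tends to $0$ as $i\to\infty$. Fix $m$, and recall that $\lambda(Y_i)\ge1/2$ and $\sum_j3\eps_j<1/4$. For large $i$ we thus find $x\in Y_i\setminus(G_1\cup\dots\cup G_m)$ at which no two incomparable nodes of $\Sigma_1\cup\dots\cup\Sigma_m$ predict the same number.

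For each $j\le m$, some $s_j\in\Sigma_j$ predicts an element of $R(x)$ at $x$. Since $|R(x)|\le k$, the nodes $s_1,\dots,s_m$ can be divided into at most $k$ chains. The sets $\Sigma_j$ are finite and do not depend on $m$. So K\"onig's lemma gives an infinite sequence of nodes $s_j\in\Sigma_j$ divided into at most $k$ chains. One of these chains is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
Identify $X$ with the natural numbers by a fixed bijection. Since the summand $\NN$ is not in $I_T$, the theorem follows from Lemmas~\ref{l:branch} and~\ref{l:extract} and Fact~\ref{fact:test}(a).
\end{proof}

\section{Borel ideals with non-Borel clones}\label{s:non}

The reductions in this section start from the set $\mathcal T$ of binary trees having a branch with infinitely many ones. This set is complete analytic~\cite[\S27.A]{Kechris}.

\subsection{Ideals generated by branches}

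Let $R\subseteq2^{<\omega}$ be an infinite tree, and regard its infinite branches as sets of nodes. Let $K_R$ be the ideal on $2^{<\omega}$ generated by these branches and the finite sets. It is $F_\sigma$, because the set of branches is compact.

\begin{thm}\label{t:tree}
The clone of $K_R$ is precomplete. It is $\bP^0_3$ if $R$ has countably many branches, and complete coanalytic otherwise.
\end{thm}

Having uncountably many branches is a complete analytic property of $R$~\cite[\S27.B]{Kechris}. So even among $F_\sigma$ ideals, having a Borel clone admits no Borel criterion.

\begin{proof}
We check that $K_R$ is nowhere tall, so that Fact~\ref{fact:test}(c) applies. Let $A\notin K_R$. If $A\setminus R$ is infinite, then it is a subset as required, so we may assume $A\subseteq R$. Repeated halving gives a branch $y$ of $R$ such that, for every $n$, the elements of $A$ extending $y\on n$ do not form a set in $K_R$. Hence elements of $A$ split off from $y$ arbitrarily high up, and $A$ contains an infinite antichain.

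If there are only countably many branches, then $K_R$ is generated by an increasing sequence $(A_n)_n$. Membership of $f$ in the clone is then the $\bP^0_3$ condition $\forall n\,\exists m\ f[A_n^k]\subseteq A_m$.

Otherwise there is an embedding $\sigma\mapsto\hat\sigma$ of $2^{<\omega}$ into $R$ preserving proper extension and incomparability. Fix an infinite antichain $\{c_0,c_1,\dots\}$. For a binary tree $T$, put $f_T(\hat\sigma):=c_{|\sigma|}$ if $\sigma\in T$ ends in $1$, and send all other nodes to the root. Then $f_T\notin\C_{K_R}$ iff some branch of $R$ has infinite image under $f_T$, and this holds iff $T\in\mathcal T$.
\end{proof}

\subsection{The clone preserving zero Banach density}

Call an interval $[l2^q,(l+1)2^q)$ a \emph{$q$-cell}, and let $M_q(A)$ be the largest density of $A$ in a $q$-cell. The sequence $M_q(A)$ is non-increasing. Its limit is the upper Banach density $d^*(A)$, which is unaffected by finite changes of $A$. The sets with $d^*(A)=0$ form a $\bP^0_3$ ideal $\U$.

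\begin{thm}\label{t:banach}
$\C_\U$ is complete coanalytic and precomplete.
\end{thm}

For the first assertion we let a binary string prescribe the scales at which an interval is stretched. For the second we find, inside any set outside $\U$, finite configurations which are dense at many scales at once.

\begin{lem}\label{l:banach1}
There is a continuous map $T\mapsto f_T$ from binary trees to $\OO^{(1)}$ such that $f_T\notin\C_\U$ iff $T\in\mathcal T$.
\end{lem}

\begin{proof}
Enumerate $2^{<\omega}$ as $(\sigma_i)_{i\ge0}$ with $|\sigma_i|\le i$. For $\sigma=\sigma_i$ put $a_\sigma:=4^i$ and $G_\sigma:=[a_\sigma,a_\sigma+2^{|\sigma|})$. Write $c_\sigma(q)$ for the number of ones among the first $q$ entries of a finite or infinite string $\sigma$. Using binary digits $x_q$, define an injection $e_\sigma:G_\sigma\to[a_\sigma,2a_\sigma)$ by
$$e_\sigma\Bigl(a_\sigma+\sum_{q<|\sigma|}x_q2^q\Bigr):=a_\sigma+\sum_{q<|\sigma|}x_q2^{q+c_\sigma(q)}.$$
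For $q\le|\sigma|$, two points of $G_\sigma$ lie in the same $q$-cell iff their images lie in the same $(q+c_\sigma(q))$-cell. The intervals $[a_\sigma,2a_\sigma)$ are pairwise disjoint. So we can set $f_T(e_\sigma(x)):=x$ for $\sigma\in T$ and $x\in G_\sigma$, and $f_T:=0$ elsewhere.

Let $y$ be a branch of $T$ with infinitely many ones, and put $A:=\bigcup_me_{y\on m}[G_{y\on m}]$. For each $q$, all but finitely many $(q+c_y(q))$-cells contain at most $2^q$ points of $A$. So $d^*(A)\le2^{-c_y(q)}$ for all $q$, and $A\in\U$. But $f_T[A]$ contains all the intervals $G_{y\on m}$, and hence $f_T\notin\C_\U$.

Conversely, suppose that $A\in\U$ and $d^*(f_T[A])>\eps>0$. Given $q$, discard $0$ and the finitely many $G_\sigma$ with $|\sigma|<q$. We then find $\tau_q\in T$ of length at least $q$, and a $q$-cell inside $G_{\tau_q}$ in which $f_T[A]$ has density greater than $\eps$. For each $p\le q$, the same holds for one of its $p$-subcells. Since $e_{\tau_q}$ maps $f_T[A]\cap G_{\tau_q}$ into $A$, we obtain
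$$M_p(A)\ge M_{p+c_{\tau_q}(p)}(A)>\eps\,2^{-c_{\tau_q}(p)}.$$
By K\"onig's lemma, $T$ has a branch $y$ each of whose initial segments is extended by infinitely many $\tau_q$. Then $2^{-c_y(p)}<M_p(A)/\eps\to0$, so $y$ has infinitely many ones.
\end{proof}

\begin{lem}\label{l:banach2}
For every $A\notin\U$ there is $r:\NN\to A$ such that $r^{-1}[S]\in\U$ for all $S\in\U$.
\end{lem}

\begin{proof}
Put $\alpha:=d^*(A)$, $\gamma_1:=\alpha/2$ and $\gamma_{i+1}:=2^{-i-2}\gamma_i$. Choose $q_1,q_2,\dots$ with $q_{i+1}\ge q_i+i+1$ and $M_{q_i}(A)\le\alpha+\gamma_{i+1}$. Call a $q_i$-cell \emph{good} if $A$ has density at least $\alpha-\gamma_i$ in it. Good $q_i$-cells exist for every $i$.

Let $\beta$ be the proportion of $q_i$-subcells of a good $q_{i+1}$-cell which are not good. Then
$$\alpha-\gamma_{i+1}\le\alpha+\gamma_{i+1}-\beta\gamma_i,$$
so $\beta\le2^{-i-1}$. The number of good subcells is therefore at least the integer $b_i:=(1-2^{-i-1})2^{q_{i+1}-q_i}$. Let $n_1:=1$ and $n_{i+1}:=b_in_i$. Since $\prod_{i\ge1}(1-2^{-i-1})\ge1/2$, we have $n_i\ge2^{q_i-q_1-1}$.

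To each good $q_i$-cell $J$ we attach an injective sequence $r_J:[0,n_i)\to A\cap J$. For $i=1$ it consists of any point of $A\cap J$. For a good $q_{i+1}$-cell it is the concatenation of the sequences attached to $b_i$ distinct good $q_i$-subcells. Now pick a good $q_i$-cell $J_i$ for each $i$. Let $r$ agree with $r_{J_{i+1}}$ on $[n_i,n_{i+1})$, and choose $r(0)\in A$ arbitrarily.

For all $l,t\ge1$, the interval $[tn_l,(t+1)n_l)$ is mapped by $r$ injectively into a single $q_l$-cell. Consequently,
$$d^*(r^{-1}[S])\le\frac{2^{q_l}M_{q_l}(S)}{n_l}\le2^{q_1+1}M_{q_l}(S).$$
For $S\in\U$, the right-hand side tends to $0$ as $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:banach}]
The clone is coanalytic because $\U$ is Borel, and it is complete coanalytic by Lemma~\ref{l:banach1}. It is precomplete by Lemma~\ref{l:banach2} and Fact~\ref{fact:test}(a).
\end{proof}

\section{The clones of closed algebras}\label{s:closed}

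A clone is the clone of a \emph{closed algebra} if it is generated by a closed subset of $\OO$. Such a clone is analytic, but need not be Borel~\cite{GPS}. The \emph{switching function} $s(x,y,u,v)$ equals $x$ if $u=v$, and $y$ otherwise. It belongs to every ideal clone.

\begin{thm}\label{t:closed}
\begin{enumerate}
\item[(a)] A clone containing $s$ is the clone of a closed algebra iff either it is $\sigma$-compact, or it is analytic and not contained in a $\sigma$-compact subset of $\OO$.
\item[(b)] Every analytic precomplete clone is Borel.
\end{enumerate}
In particular, a precomplete ideal clone is the clone of a closed algebra iff it is Borel.
\end{thm}

\begin{proof}
(a) Suppose that $\C$ lies in a $\sigma$-compact set and has a closed generating set. That generating set is $\sigma$-compact, and so is $\C$, because composition is continuous. This proves necessity.

If $\C$ is $\sigma$-compact, write it as a countable union of compact sets, each of a single arity. Adding dummy variables to make these arities distinct produces a closed generating set.

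In the other case, some $\C\cap\OO^{(m)}$ lies in no $\sigma$-compact set. By the theorem of Kechris and Saint Raymond~\cite[\S21.F]{Kechris}, there is then a homeomorphism $z\mapsto w_z$ from $\NN^\NN$ onto a closed subset of $\OO^{(m)}$ contained in $\C$. Given $k$, let $z\mapsto f_z$ be a continuous map from $\NN^\NN$ onto $\C\cap\OO^{(k)}$, and put
$$F_z(\bar x,\bar y,u,v):=s(f_z(\bar x),w_z(\bar y),u,v).$$
Then $F_z\in\C$, and $f_z$ is obtained from $F_z$ by identifying variables. If $F_{z_n}$ converges, then so does $w_{z_n}$, and hence so does $z_n$. So the functions $F_z$ form a closed subset of $\OO^{(k+m+2)}$. The union of these sets over all $k$ is closed and generates $\C$.

(b) Let $\C$ be analytic and precomplete, and fix $g\notin\C$. Then $f\notin\C$ iff $g$ is given by a term in $f$ and finitely many members of $\C$. There are countably many shapes of terms, and each gives an analytic condition on $f$. So $\C$ is also coanalytic, and it is Borel by Souslin's theorem.

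Finally, an ideal clone contains all functions into some infinite set. It therefore lies in no $\sigma$-compact set, and the last assertion follows from (a) and (b).
\end{proof}

Thus the clone of every analytic P-ideal comes from a closed algebra, whereas $\C_\U$ is not generated by any analytic set of operations.

\end{document}
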